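\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathrm E}
\newcommand{\eps}{\varepsilon}

\title{Paley graphs are fractalizers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inducibility problem concerns the largest number of induced copies
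of a pattern $H$ in a host graph of given order. The pattern is a
\emph{fractalizer} if, at every order, all optimal hosts are balanced
iterated blow-ups of $H$. Kiem and Wei recently showed that Paley graphs
of large prime order have this property. Their argument combines two
theorems on directions in affine planes with a refinement of the
stability method of Fox, Sauermann, and Wei.

We give a short, self-contained proof of their theorem. A polynomial
argument shows that a partial automorphism of the Paley graph $P_p$ is
affine as soon as it is defined on $(p+5)/2$ vertices. A single counting
inequality then shows that the vertices of any host can be labeled by
vertices of the pattern so that every pair lying in many induced copies
has the adjacency predicted by its labels. The exact structure of the
optimal hosts follows quickly from this labeling.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
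\tableofcontents

\section{Introduction}

How many induced copies of a fixed graph can a graph on $n$ vertices
contain? This question of Pippenger and Golumbic~\cite{PG} has been
answered for few graphs, and a description of all optimal graphs for
every $n$ is rarer still. This paper concerns patterns for which such a
description exists and is recursive.

Write $a_G(u,v)\in\{0,1\}$ for the adjacency indicator of a graph $G$ and
$N_G(v)$ for the neighborhood of $v$. An \emph{embedding} of $H$ into $G$
is an injection $\vartheta:V(H)\to V(G)$ with
$a_G(\vartheta(x),\vartheta(y))=a_H(x,y)$ for all distinct $x,y$. Let
$\emb(H,G)$ count the embeddings, and let $\emb(H,n)$ be its maximum over
$n$-vertex graphs $G$. Graphs attaining this maximum are
\emph{extremal}. Each induced copy of $H$ is the image of exactly
$|\Aut(H)|$ embeddings, so these are also the graphs with the most
induced copies. For $k=|V(H)|$, the \emph{embedding-inducibility} and the
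\emph{inducibility} of $H$ are
\[
 \emb(H):=\lim_{n\to\infty}\frac{\emb(H,n)}{n^k},
 \qquad
 \ind(H):=\frac{k!}{|\Aut(H)|}\,\emb(H).
\]
The limit exists because $\emb(H,n)/\binom nk$ is nonincreasing for
$n\ge k$, by averaging.

A graph $G$ is a \emph{blow-up} of $H$ if its vertices can be split into
nonempty parts $W_x$, $x\in V(H)$, with $a_G(u,v)=a_H(x,y)$ whenever
$u\in W_x$, $v\in W_y$, and $x\ne y$. Nothing is required inside the
parts. The blow-up is \emph{balanced} if any two parts differ in size by
at most one. \emph{Balanced iterated blow-ups} are defined recursively:
they are the graphs on fewer than $k$ vertices, together with the
balanced blow-ups in which every part induces a balanced iterated
blow-up. The graph $H$ is a \emph{fractalizer} if all extremal graphs, of
all orders, are of this kind.

\subsection{Fractalizers: small, random, and explicit patterns}

Small patterns can fail to be fractalizers because of sporadic hosts.
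This happens on eight vertices both for the pentagon, as shown by
Lidick\'y, Mattes, and Pfender~\cite{LMP}, and for the net, as shown by
Blumenthal and Phillips~\cite{BP}. Large random patterns behave better.
Fox, Huang, and Lee~\cite{FHL} proved that almost all graphs are
fractalizers, and Yuster~\cite{Yuster} independently obtained the same
structure for hosts of order at most $2^{\sqrt k}$. Fox, Sauermann, and
Wei~\cite{FSW} treated random Cayley graphs of abelian groups.

The first explicit examples, apart from complete and empty graphs, are
due to Kiem and Wei~\cite{KW}. Their principal example is the Paley graph
of large prime order. They also design a family of Cayley graphs to which
the criterion of~\cite{FSW} applies directly; that construction is not
revisited here.

\subsection{Main result}

Let $p\equiv1\pmod4$ be prime. Two elements of $\F_p$ are joined in the
\emph{Paley graph} $P_p$ when their difference is a nonzero square. We
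give a new proof of the main theorem of~\cite{KW}.

\begin{theorem}[Kiem--Wei]\label{thm:main}
For all sufficiently large primes $p\equiv1\pmod4$, the graph $P_p$ is a
fractalizer: whatever the value of $n\ge1$, an $n$-vertex graph with the
most induced copies of $P_p$ must be a balanced iterated blow-up of
$P_p$. Furthermore,
\[
 \emb(P_p)=\frac{p(p-1)/2}{p^p-p}
 \qquad\text{and}\qquad
 \ind(P_p)=\frac{p!}{p^p-p}.
\]
\end{theorem}

As in~\cite{KW}, the theorem is deduced from a rigidity lemma for $P_p$
and a criterion for general patterns. Both are proved here from first
principles, and both come out stronger. The rigidity lemma,
Lemma~\ref{lem:rigidity}, allows $(p-5)/2$ vertices to be deleted, where
\cite[Lemma~6.3]{KW} allows $\sqrt p/3$. The criterion,
Proposition~\ref{prop:criterion}, needs rigidity under only $(\log k)^7$
deletions and makes no assumption on $|\Aut(H)|$, whereas
\cite[Proposition~5.2]{KW} needs order $\sqrt k$ deletions and
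$2\le|\Aut(H)|\le k^2$.

\subsection{Proof ideas and main ingredients}

Kiem and Wei derive rigidity from the completion theorem of Sz\H{o}nyi
and Sziklai~\cite{Szonyi,Szi} and the direction theorem of R\'edei and
Megyesi~\cite{Redei}. We use linear algebra over $\F_p$ instead. With
$d=(p-1)/2$, adjacency in $P_p$ is recorded by the matrix $((x-y)^d)$,
whose rows span the polynomial functions of degree at most $d$. This is
familiar from the computation of the $p$-rank of Paley graphs~\cite{BvE}.
A partial automorphism therefore identifies two Reed--Solomon codes. Such
a code determines its evaluation points up to a fractional linear map, a
fact underlying D\"ur's description of its
automorphisms~\cite{Dur}. The case we need takes a few lines.

The larger saving is in the extremal argument. Its starting point is the
same as in~\cite{FHL,FSW,KW}: once the images of a small
\emph{signature} are fixed, the other pattern vertices have disjoint sets
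of possible images. In~\cite{FSW,KW} one choice of these images is made,
and all embeddings are then classified against the resulting sets.
Controlling the embeddings that follow no automorphism takes four
separate estimates, super-signatures, an enumeration of ``fancy'' maps,
and a hierarchy of five error parameters.

We avoid this classification by treating all choices of images alike.
Call such a choice a \emph{pin}, and call it \emph{heavy} if it has many
extensions. One inequality shows that \emph{every} heavy pin displays the
host as an approximate blow-up of $H$. Any two of these approximate
blow-ups have nearly the same parts, since the parts can be read off from
neighborhoods in the host. By rigidity, they differ by an automorphism.
Finally, a pair of host vertices that lies in many copies of $H$ can
itself be included in a heavy pin, so its adjacency is \emph{exactly} the
one that the common blow-up structure predicts. This yields
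Proposition~\ref{prop:labeling}, which holds in every host, extremal or
not.

Some further steps come from earlier work and are reproved here. The use
of a matching of wrong pairs in Lemma~\ref{lem:one-pin} follows
\cite[Section~6]{FSW}. The last section follows the correction argument
of~\cite[Section~4]{FSW} and the balancing argument of~\cite{KW}, which
rests on two inequalities from~\cite{PG}.

\subsection{Organization}

Section~\ref{sec:criterion} states the criterion, and
Section~\ref{sec:paley} deduces Theorem~\ref{thm:main} from it. The
criterion is proved in Sections~\ref{sec:counting}--\ref{sec:exact}.
Logarithms are natural.

\section{A fractalizer criterion}\label{sec:criterion}

A vertex $z\notin\{x,y\}$ \emph{distinguishes} $x$ and $y$ if
$a_H(z,x)\ne a_H(z,y)$. A \emph{module} of $H$ is a vertex set no two of
whose elements are distinguished by a vertex outside it. The graph $H$ is
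\emph{prime} if $V(H)$ is its only module with more than one element. The
three hypotheses below have the same form as those in~\cite{FSW,KW}.

\begin{proposition}[Fractalizer criterion]\label{prop:criterion}
Fix $q\in(0,1/2)$, and let $k$ be sufficiently large in terms of $q$. A
graph $H$ on $k$ vertices is a fractalizer provided that
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.5em]
\item $H$ is prime;
\item any two vertices of $H$ are distinguished by at least $qk$
vertices;
\item for $X\subseteq V(H)$ with $|X|\ge k-(\log k)^7$, every embedding
of $H[X]$ into $H$ extends to an automorphism of $H$.
\end{enumerate}
\end{proposition}

Primeness is used only through the following count, which also appears
in~\cite{KW}.

\begin{lemma}\label{lem:blowup}
If $H$ is prime with at least two vertices and $G$ is a blow-up of $H$
with parts $W_x$, then
\begin{equation}\label{eq:blowup}
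 \emb(H,G)=|\Aut(H)|\prod_{x}|W_x|+\sum_{x}\emb(H,G[W_x]).
\end{equation}
\end{lemma}

\begin{proof}
The preimage of a part under an embedding $\vartheta$ is a module. So
either $\vartheta$ maps into a single part, or it meets each part exactly
once. In the second case $\vartheta(x)\in W_{\phi(x)}$ for a permutation
$\phi$ of $V(H)$. A map of this form is an embedding precisely when
$\phi\in\Aut(H)$.
\end{proof}

\section{The Paley graph satisfies the criterion}\label{sec:paley}

\subsection{Pair separation and primeness}

\begin{lemma}\label{lem:separation}
Any two vertices of $P_p$ are distinguished by exactly $(p-1)/2$
vertices, and $P_p$ is prime.
\end{lemma}

\begin{proof}
The map $z\mapsto(z-x)/(z-y)$ is a bijection from $\F_p\setminus\{x,y\}$
to $\F_p\setminus\{0,1\}$, and $z$ distinguishes $x$ and $y$ exactly when
its image is one of the $(p-1)/2$ nonsquares. A module with at least two
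elements therefore has more than $(p-1)/2$ elements. A vertex outside it
would be adjacent to all of them or to none. This is impossible, as every
vertex has $(p-1)/2$ neighbors and $(p-1)/2$ nonneighbors.
\end{proof}

\subsection{Partial affine rigidity}

The maps $x\mapsto\alpha x+\beta$, with $\alpha$ a nonzero square, are
automorphisms of $P_p$. The case $X=\F_p$ of the next lemma is Carlitz's
theorem~\cite{Carlitz} that there are no others.

\begin{lemma}\label{lem:rigidity}
Let $X\subseteq\F_p$ with $|X|\ge(p+5)/2$. Every embedding $f$ of
$P_p[X]$ into $P_p$ has the form $f(x)=\alpha x+\beta$, where $\alpha$ is
a nonzero square.
\end{lemma}

\begin{proof}
Put $d=(p-1)/2$, so that $|X|\ge d+3$. By Euler's criterion,
\begin{equation}\label{eq:euler}
 (f(x)-f(y))^d=(x-y)^d\qquad\text{for all }x,y\in X.
\end{equation}
The coefficients $\binom dj$, $0\le j\le d$, are nonzero in $\F_p$.
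Hence, by the Vandermonde determinant, the polynomials $(z-f(y))^d$ with
$y\in X$ span all $R\in\F_p[z]$ of degree at most $d$. Write such an $R$
as $\sum_y c_y(z-f(y))^d$, and set $R^*=\sum_y c_y(z-y)^d$. Then
$\deg R^*\le d$, and \eqref{eq:euler} gives
\[
 R(f(x))=R^*(x)\qquad\text{for all }x\in X.
\]
Taking $R=z$, we see that $f$ agrees on $X$ with a polynomial $h$ of
degree at most $d$.

Next take $R=\prod_{y\in Y}(z-f(y))$, where $Y\subseteq X$ and $|Y|=d$.
Then $R^*$ vanishes on $Y$, so it is a constant multiple of
$\prod_{y\in Y}(z-y)$. In terms of the nonzero slopes
$\sigma(x,y)=(f(x)-f(y))/(x-y)$, this says that
\begin{equation}\label{eq:slopes}
 \prod_{y\in Y}\sigma(x,y)=\prod_{y\in Y}\sigma(x',y)
 \qquad\text{for all }x,x'\in X\setminus Y.
\end{equation}
Fix distinct $u,v\in X$. Given $x,x'\in X\setminus\{u,v\}$, choose a set
$Y_0\subseteq X\setminus\{u,v,x,x'\}$ of size $d-1$. Dividing
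\eqref{eq:slopes} for $Y_0\cup\{u\}$ by \eqref{eq:slopes} for
$Y_0\cup\{v\}$ shows that $\sigma(x,u)/\sigma(x,v)$ is a constant
$\kappa$, independent of $x\in X\setminus\{u,v\}$. Thus
\[
 (h(z)-f(u))(z-v)=\kappa\,(h(z)-f(v))(z-u)
\]
holds at every point of $X$; at $u$ and at $v$ both sides are zero. The
degrees are at most $d+1<|X|$, so this is an identity of polynomials. It
rearranges to
\[
 h(z)\bigl((z-v)-\kappa(z-u)\bigr)=f(u)(z-v)-\kappa f(v)(z-u).
\]
The second factor on the left does not vanish at $u$, so $\deg h\le1$.
Writing $h=\alpha z+\beta$, we get $\alpha^d=1$ from \eqref{eq:euler}.
\end{proof}

The bound is within one of best possible for $p\ge13$. Indeed, the map
that fixes $0$ and inverts the nonzero squares is a nonaffine embedding
defined on $(p+1)/2$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Proposition~\ref{prop:criterion}]
By Lemmas~\ref{lem:separation} and~\ref{lem:rigidity}, the criterion
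applies to $P_p$ with $q=1/3$ when $p$ is large. So $P_p$ is a
fractalizer. Lemma~\ref{lem:rigidity} also gives
$g:=|\Aut(P_p)|=p(p-1)/2$. An extremal graph on $pm$ vertices is a
blow-up with parts of size $m$, and by \eqref{eq:blowup} each part
induces an extremal graph. Hence
\[
 \emb(P_p,pm)=gm^p+p\,\emb(P_p,m).
\]
Dividing by $m^p$ and letting $m\to\infty$ gives
$p^p\emb(P_p)=g+p\,\emb(P_p)$, and both formulas follow.
\end{proof}

\begin{remark}[Prime powers]
Nothing below depends on this remark. Since the criterion puts no bound
on $|\Aut(H)|$, it also covers Paley graphs of large prime-power order
$Q\equiv1\pmod4$. Lemma~\ref{lem:separation} holds over $\F_Q$ with the
same proof. For~(c), one can use the completion step of~\cite{KW}. By the
Sz\H{o}nyi--Sziklai theorem \cite[Theorem~18]{FST}, if $1/2<\tau<1$ and
$0\le j<\tau\sqrt Q$, then $Q-j$ points of $\F_Q^2$ that determine fewer
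than $(1-\tau)(Q+1)$ directions can be completed to $Q$ points that
determine the same directions. Apply this with $\tau=(Q+2)/(2Q+2)$ to the
points $(x,f(x))$, where $f$ is a partial embedding defined on at least
$Q-\sqrt Q/2$ vertices. All slopes are nonzero squares, so the completed
set is the graph of an automorphism extending $f$.
\end{remark}

\section{Signatures and balanced products}\label{sec:counting}

From now on $H$ satisfies the hypotheses of
Proposition~\ref{prop:criterion}, and $G$ is a graph on $n\ge k$
vertices. Set
\[
 g:=|\Aut(H)|,\qquad b:=\lfloor n/k\rfloor,\qquad
 L:=(\log k)^2,\qquad \eps:=q/50.
\]
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$ with $q$
fixed. They are uniform in everything else, including $n$ and $G$. Since
$n/(2k)<b\le n/k$, we have $L^Cb=o(n)$ for each fixed $C$.

\subsection{Signatures and pins}

Sample $\lceil(2/q)\log k\rceil$ vertices of $H$ independently and
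uniformly. By~(b), a given pair is distinguished by none of them with
probability at most $k^{-2}$. So there is a set $S\subseteq V(H)$ of size
$O(\log k)$ containing a distinguishing vertex for every pair. We fix
such a \emph{signature} $S$.

A \emph{pin} is a map $\psi:T\to V(G)$, where
$S\subseteq T\subseteq V(H)$ and $|T\setminus S|\le2$. For
$i\in V(H)\setminus T$, its \emph{candidate set} is
\[
 V_i:=\{\vartheta(i):\vartheta\text{ is an embedding of $H$ into $G$
 that extends }\psi\}.
\]
By definition,
\begin{equation}\label{eq:pinned}
 a_G(\psi(x),w)=a_H(x,i)\qquad\text{for all }x\in T\text{ and }w\in V_i.
\end{equation}
As $T$ contains $S$, it follows that the candidate sets of a pin are
pairwise disjoint.

\subsection{Balanced products}

Let $\lambda:=1+1/b$, so that $2\le\lambda^b\le e$. The product of the
part sizes in a balanced blow-up of $H$ on $n$ vertices is
\[
 \E:=b^k\lambda^{n-bk}.
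\]
We measure how far an integer $m\ge0$ is from being a balanced part size
by
\[
 \rho(m):=\frac mb\,\lambda^{b-m}.
\]

\begin{lemma}\label{lem:product}
For every integer $m\ge0$,
\begin{equation}\label{eq:rho}
 \rho(m)\le1\qquad\text{and}\qquad\rho(m)\le e\,\frac mb\,2^{-m/b}.
\end{equation}
If $m_1,\dots,m_{k-t}$ are nonnegative integers with sum $n-r$, where
$t,r\ge0$, then
\begin{equation}\label{eq:product}
 \prod_i m_i\le\E\left(\frac{2ek}{n}\right)^t2^{-r/b}\prod_i\rho(m_i).
\end{equation}
\end{lemma}

\begin{proof}
Bernoulli's inequality, valid for all integer exponents, gives
$\lambda^{m-b}\ge m/b$. This is the first bound in \eqref{eq:rho}, and
the second follows from $2\le\lambda^b\le e$. Multiplying the identities
$m_i=b\lambda^{m_i-b}\rho(m_i)$ gives
$\prod_i m_i=\E\,(\lambda^b/b)^t\lambda^{-r}\prod_i\rho(m_i)$, which
implies \eqref{eq:product}.
\end{proof}

\section{Local stability from heavy pins}\label{sec:stability}

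In this section $G$ need not be extremal.

\begin{definition}
A pin $\psi:T\to V(G)$ is \emph{heavy} if it extends to at least
$k^{-5}\E/n^{|T|}$ embeddings. A pair of distinct vertices of $G$ is
\emph{popular} if it lies in the image of at least $k^{-3}\E/n^2$
embeddings.
\end{definition}

We will show that the popular pairs all fit a single blow-up structure.
For $A,B\subseteq V(G)$, write $\dist(A,B):=|A\mathbin\triangle B|/n$;
this is a metric.

\subsection{One heavy pin gives an approximate blow-up}

Given a pin and distinct $i,j\notin T$, call $(u,v)\in V_i\times V_j$
\emph{wrong} if $a_G(u,v)\ne a_H(i,j)$. In the next lemma, $N_x$ is the
neighborhood that a vertex playing the role of $x$ ought to have.

\begin{lemma}\label{lem:one-pin}
For every heavy pin $\psi:T\to V(G)$ there is a set
$I\subseteq V(H)\setminus T$ with $k-|I|=O(L)$ such that the following
hold, where
\[
 N_x:=\bigcup_{i\in I\cap N_H(x)}V_i\qquad\text{for }x\in V(H).
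\]
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em]
\item For $i\in I$ we have $|V_i|\ge b/4$ and $|V_i|=O(Lb)$. For distinct
$i,j\in I$, at most a quarter of the pairs in $V_i\times V_j$ are wrong.
\item $\dist(N_x,N_y)\ge5\eps$ for all distinct $x,y\in V(H)$.
\item $\dist(N_G(\psi(x)),N_x)=o(1)$ for all $x\in T$.
\item All but $O(L^3b)$ vertices $v$ of $G$ are \emph{typical}, meaning
that $v\in V_i$ and $\dist(N_G(v),N_i)\le\eps$ for some $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v_i\in V_i$ independently and uniformly for $i\notin T$. Let
$\pi$ be the probability that these choices extend $\psi$ to an
embedding, so that $\psi$ has exactly $\pi\prod_{i\notin T}|V_i|$
extensions. Let $r$ be the number of vertices of $G$ in no candidate set.
Since $\psi$ is heavy and $|T|=O(\log k)$, inequality \eqref{eq:product}
gives
\begin{equation}\label{eq:master}
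 \pi\cdot2^{-r/b}\cdot\prod_{i\notin T}\rho(|V_i|)
 \ge k^{-5}(2ek)^{-|T|}\ge e^{-O(L)}.
\end{equation}
Every factor on the left is at most $1$, so any subproduct is at least
$e^{-O(L)}$. Thus $r=O(Lb)$. By \eqref{eq:rho}, every candidate set has
size $O(Lb)$. Only $O(L)$ of them have size below $b/4$, because each of
these contributes a factor of at most $e/4<1$.

Let $\delta_{ij}$ be the proportion of wrong pairs in $V_i\times V_j$. If
$M$ is a matching on $V(H)\setminus T$, then the events that $(v_i,v_j)$
is wrong, for $ij\in M$, are independent. Hence
$\pi\le\prod_{ij\in M}(1-\delta_{ij})$, and \eqref{eq:master} yields
\begin{equation}\label{eq:matching}
 \sum_{ij\in M}\delta_{ij}=O(L).
\end{equation}
In particular, a maximal matching of pairs with $\delta_{ij}>1/4$ has
$O(L)$ vertices. Remove these vertices from $V(H)\setminus T$, together
with all $i$ for which $|V_i|<b/4$, and let $I$ be what remains. Then
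$k-|I|=O(L)$ and (i) holds. Moreover, $U:=\bigcup_{i\in I}V_i$ misses
only $O(L^2b)=o(n)$ vertices of $G$.

By~(b), the set $N_x\mathbin\triangle N_y$ contains at least $qk-O(L)$
candidate sets, each of size at least $b/4>n/(8k)$. This proves~(ii). By
\eqref{eq:pinned}, the sets $N_G(\psi(x))$ and $N_x$ agree on $U$, which
proves~(iii).

For~(iv), number the vertices of $H$ and group the pairs $ij$ according
to $i+j$ modulo $k$. Each of the $k$ groups is a matching, so
\eqref{eq:matching} gives $\sum_{i<j}\delta_{ij}=O(kL)$. The total number
of wrong pairs is therefore $O(kL\cdot L^2b^2)=O(L^3bn)$. Now let
$v\in V_i$ with $i\in I$. An element of $N_G(v)\mathbin\triangle N_i$
lies outside $U$, lies in $V_i$, or forms a wrong pair with $v$. The
first two possibilities account for $o(n)$ vertices. So if $v$ is not
typical, it belongs to at least $\eps n/2$ wrong pairs. There are
$O(L^3b)$ such $v$, and $O(L^2b)$ vertices outside $U$.
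\end{proof}

For each heavy pin we fix a set $I$ as in the lemma.

\subsection{Two heavy pins differ by an automorphism}

This is the only step that uses rigidity. Objects attached to a second
pin $\psi'$ carry a prime.

\begin{lemma}\label{lem:two-pins}
For any heavy pins $\psi$ and $\psi'$ there is $\phi\in\Aut(H)$ such that
\[
 \dist(N_x,N'_{\phi(x)})=o(1)\qquad\text{for all }x\in V(H).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices that are typical for both pins, so that
$n-|Z|=O(L^3b)$. If $u\in Z\cap V_i$ and $v\in Z\cap V_j$, then by
Lemma~\ref{lem:one-pin}(ii) and the triangle inequality,
\[
 \dist(N_G(u),N_G(v))\le2\eps\ \text{ if }i=j,
 \qquad
 \dist(N_G(u),N_G(v))\ge3\eps\ \text{ if }i\ne j.
\]
The same holds for $\psi'$. Hence the families $(V_i)_{i\in I}$ and
$(V'_j)_{j\in I'}$ induce the same partition of $Z$. In other words, each
nonempty set $Z_i:=Z\cap V_i$ equals $Z\cap V'_{f(i)}$ for a unique
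$f(i)\in I'$, and $f$ is injective.

Let $X$ consist of those $i\in I$ for which $Z_i$ contains at least three
quarters of $V_i$ and at least three quarters of $V'_{f(i)}$. A member of
either family with more than a quarter of its vertices outside $Z$ has at
least $b/16$ vertices outside $Z$. There are $O(L^3)$ such members, so
\[
 k-|X|=O(L^3)=O((\log k)^6).
\]

For distinct $i,j\in X$, Lemma~\ref{lem:one-pin}(i) shows that the
proportion of pairs in $Z_i\times Z_j$ whose adjacency differs from
$a_H(i,j)$ is at most $\frac14(\frac43)^2<\frac12$. The same argument for
$\psi'$ shows that fewer than half of these pairs have adjacency
different from $a_H(f(i),f(j))$. Therefore $a_H(i,j)=a_H(f(i),f(j))$. By
hypothesis~(c), there is an automorphism $\phi$ that agrees with $f$ on
$X$.

For $i\in X$, a vertex of $Z_i$ belongs to $N_x$ exactly when $i$ is
adjacent to $x$, and to $N'_{\phi(x)}$ exactly when $\phi(i)$ is adjacent
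to $\phi(x)$. So $N_x$ and $N'_{\phi(x)}$ agree on $\bigcup_{i\in X}Z_i$.
This union misses at most $n-|Z|+O(L^3)\cdot O(Lb)=o(n)$ vertices.
\end{proof}

\subsection{A labeling that respects all popular pairs}

\begin{proposition}\label{prop:labeling}
There is a map $c:V(G)\to V(H)$ such that every popular pair $\{u,v\}$
satisfies
\[
 c(u)\ne c(v)\qquad\text{and}\qquad a_G(u,v)=a_H(c(u),c(v)).
\]
\end{proposition}

\begin{proof}
Suppose that $\{u,v\}$ is popular. For some distinct $x,y\in V(H)$, at
least $k^{-5}\E/n^2$ embeddings send $x$ to $u$ and $y$ to $v$. In
particular, $a_G(u,v)=a_H(x,y)$. These embeddings have at most
$n^{|T|-2}$ different restrictions to $T:=S\cup\{x,y\}$. So there is a
heavy pin $\psi$ with $\psi(x)=u$ and $\psi(y)=v$.

If there are no heavy pins, then no pair is popular and any $c$ will do.
Otherwise fix one heavy pin $\psi'$. For each $w\in V(G)$, let $c(w)$ be
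a vertex $z$ of $H$ that minimizes $\dist(N_G(w),N'_z)$. Given a popular
pair $\{u,v\}$, take $x,y,\psi$ as above and $\phi$ as in
Lemma~\ref{lem:two-pins}. By Lemma~\ref{lem:one-pin}(iii),
\[
 \dist(N_G(u),N'_{\phi(x)})
 \le\dist(N_G(u),N_x)+\dist(N_x,N'_{\phi(x)})=o(1).
\]
The sets $N'_z$ are pairwise at distance at least $5\eps$, so
$c(u)=\phi(x)$. Likewise $c(v)=\phi(y)$. Since $\phi$ is an automorphism,
both assertions follow.
\end{proof}

\section{From the labeling to an exact balanced blow-up}\label{sec:exact}

Now let $G$ be extremal, and write $F(m):=\emb(H,m)$. A balanced blow-up
shows that $F(n)\ge g\E$. Take $c$ from Proposition~\ref{prop:labeling},
and put $W_x:=c^{-1}(x)$ and $n_x:=|W_x|$.

At most $\binom n2k^{-3}\E/n^2\le\E/2$ embeddings contain an unpopular
pair in their image. For every other embedding $\vartheta$, the map
$c\circ\vartheta$ is an automorphism of $H$, so there are at most
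$g\prod_xn_x$ of them. Thus $g\E\le g\prod_xn_x+\E/2$, and
\begin{equation}\label{eq:large-product}
 \prod_xn_x\ge\frac{\E}{2}.
\end{equation}
In particular, no $W_x$ is empty.

\subsection{Correcting the pairs between parts}

\begin{lemma}\label{lem:exact}
The graph $G$ is a blow-up of $H$ with parts $W_x$.
\end{lemma}

\begin{proof}
Change the adjacency of every pair $u\in W_x$, $v\in W_y$ with $x\ne y$
and $a_G(u,v)\ne a_H(x,y)$. Suppose that $m$ pairs are changed. None of
them is popular, so at most $mk^{-3}\E/n^2$ embeddings are destroyed.

In the new graph, every map $\vartheta$ with $\vartheta(x)\in W_x$ for
all $x$ is an embedding. By \eqref{eq:large-product}, each changed pair
lies in the image of at least $\E/(2n^2)$ such maps, and none of these
was an embedding into $G$. An image contains fewer than $k^2/2$ pairs, so
at least $mk^{-2}\E/n^2$ embeddings are created. Since $G$ is extremal,
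$m=0$.
\end{proof}

By \eqref{eq:blowup}, each $G[W_x]$ is now extremal as well, and
\begin{equation}\label{eq:recurrence}
 F(n)=g\prod_xn_x+\sum_xF(n_x).
\end{equation}

\subsection{Balancing}

We need two inequalities that go back to~\cite{PG}. For integers
$A>B\ge1$,
\begin{equation}\label{eq:PG}
 F(A)-F(B)\le\frac{k(A-B)}{A}F(A),
 \qquad
 F(B+1)-F(B)\ge\frac kBF(B).
\end{equation}
For the first, delete $A-B$ random vertices from an extremal graph of
order $A$; each embedding is lost with probability at most $k(A-B)/A$.
For the second, take an extremal graph of order $B$ and duplicate a
vertex that lies in at least $kF(B)/B$ embeddings.

\begin{lemma}\label{lem:balanced}
Any two of the numbers $n_x$ differ by at most one.
\end{lemma}

\begin{proof}
Suppose that two parts have sizes $A$ and $B$ with $A\ge B+2$. Replace
them by parts of sizes $A-1$ and $B+1$ that induce extremal graphs. By
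\eqref{eq:large-product}, the first term on the right of
\eqref{eq:recurrence} grows by
\[
 g\,\frac{A-B-1}{AB}\prod_xn_x\ge\frac{A-B}{A^2}\cdot\frac{g\E}{4}.
\]
By \eqref{eq:PG}, the second term falls by
\begin{align*}
 \bigl(F(A)-F(A-1)\bigr)-\bigl(F(B+1)-F(B)\bigr)
 &\le\frac kAF(A)-\frac kBF(B)\\
 &\le\frac kA\bigl(F(A)-F(B)\bigr)
 \le\frac{A-B}{A^2}\cdot k^2F(A).
\end{align*}
It remains to bound $F(A)$. Inequalities \eqref{eq:large-product} and
\eqref{eq:product}, the latter with $t=r=0$, give $\rho(A)\ge1/2$. Hence
$A<5b$ by \eqref{eq:rho}. As $b^k\le\E$, for large $k$ we obtain
\[
 k^2F(A)\le k^2g\binom Ak\le k^2g\left(\frac{5e}{k}\right)^kb^k
 <\frac{g\E}{4}.
\]
The gain exceeds the loss, contradicting the extremality of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We use induction on the order $n$ of an extremal graph $G$. For $n<k$
there is nothing to prove. For $n\ge k$, Lemmas~\ref{lem:exact}
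and~\ref{lem:balanced} show that $G$ is a balanced blow-up of $H$. Its
parts induce extremal graphs on fewer than $n$ vertices, and these are
balanced iterated blow-ups by the induction hypothesis. Every lower bound
imposed on $k$ depends on $q$ alone, so the induction covers all $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
A.~Blumenthal and M.~Phillips,
\emph{Inducibility of the net graph},
arXiv:2103.06350, 2021.

\bibitem{BvE}
A.~E.~Brouwer and C.~A.~van Eijl,
\emph{On the $p$-rank of the adjacency matrices of strongly regular graphs},
J. Algebraic Combin. \textbf{1} (1992), 329--346.

\bibitem{Carlitz}
L.~Carlitz,
\emph{A theorem on permutations in a finite field},
Proc. Amer. Math. Soc. \textbf{11} (1960), 456--459.

\bibitem{Dur}
A.~D\"ur,
\emph{The automorphism groups of Reed--Solomon codes},
J. Combin. Theory Ser. A \textbf{44} (1987), 69--82.

\bibitem{FST}
S.~L.~Fancsali, P.~Sziklai, and M.~Tak\'ats,
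\emph{The number of directions determined by less than $q$ points},
J. Algebraic Combin. \textbf{37} (2013), 27--37.

\bibitem{FHL}
J.~Fox, H.~Huang, and C.~Lee,
\emph{A solution to the inducibility problem for almost all graphs},
unpublished manuscript, 2017.

\bibitem{FSW}
J.~Fox, L.~Sauermann, and F.~Wei,
\emph{On the inducibility problem for random Cayley graphs of abelian
groups with a few deleted vertices},
Random Structures Algorithms \textbf{59} (2021), 554--615.

\bibitem{KW}
A.~Kiem and F.~Wei,
\emph{Explicit fractalizers: prime-order Paley graphs and other Cayley graphs},
arXiv:2609.33526, 2026.

\bibitem{LMP}
B.~Lidick\'y, C.~Mattes, and F.~Pfender,
\emph{$C_5$ is almost a fractalizer},
J. Graph Theory \textbf{104} (2023), 220--244.

\bibitem{PG}
N.~Pippenger and M.~C.~Golumbic,
\emph{The inducibility of graphs},
J. Combin. Theory Ser. B \textbf{19} (1975), 189--203.

\bibitem{Redei}
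L.~R\'edei,
\emph{L\"uckenhafte Polynome \"uber endlichen K\"orpern},
Birkh\"auser, Basel, 1970.

\bibitem{Szi}
P.~Sziklai,
\emph{On subsets of $GF(q^2)$ with $d$th power differences},
Discrete Math. \textbf{208/209} (1999), 547--555.

\bibitem{Szonyi}
T.~Sz\H{o}nyi,
\emph{On the number of directions determined by a set of points in an
affine Galois plane},
J. Combin. Theory Ser. A \textbf{74} (1996), 141--146.

\bibitem{Yuster}
R.~Yuster,
\emph{On the exact maximum induced density of almost all graphs and their
inducibility},
J. Combin. Theory Ser. B \textbf{136} (2019), 81--109.

\end{thebibliography}
\end{document}
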